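\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HR}{\mathcal{HR}}
\newcommand{\Mmax}{\cM_{\max}}
\newcommand{\Lock}{\operatorname{Lock}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
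\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Joint typical periodic optimization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao, Huang, Jenkinson \& Li proved that an open dense set of map--potential pairs has a unique maximizing measure, carried by a periodic orbit, when the map ranges over Axiom~A diffeomorphisms without cycles, hyperbolic rational maps, real quadratic polynomials, or $C^r$ maps of the interval or circle. We give a short proof of these theorems in their full strength. It rests on one estimate, obtained by integrating a pointwise hyperbolicity inequality against an invariant measure. The estimate yields both openness and density of the joint locking set, for H\"older and $C^1$ potentials at once. No conjugacy between nearby maps is needed, and no theorem of ergodic optimization is assumed.
\end{abstract}

\maketitle
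\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $f$ be a continuous self-map of a compact metric space $X$, and $\cM(X,f)$ its set of invariant Borel probability measures. Given a continuous \emph{potential} $\phi\colon X\to\R$, ergodic optimization asks which measures attain
\[
Q(f,\phi):=\max\Bigl\{\int\phi\dd\nu:\nu\in\cM(X,f)\Bigr\}.
\]
These are the \emph{maximizing} measures, and they form a set $\Mmax(f,\phi)$. The pair $(f,\phi)$ has the \emph{periodic optimization (PO) property} if $\Mmax(f,\phi)=\{\mu_\cO\}$, where $\mu_\cO$ is the uniform measure on a periodic orbit $\cO$.

Fix a Banach space $\cP$ of potentials and a topological space $\cF$ of maps. The \emph{locking set} $\Lock(f,\cP)$ consists of those $\phi\in\cP$ for which $(f,\phi)$ has the PO property and $\Mmax(f,\cdot)$ is constant near $\phi$. The \emph{joint locking set} is
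\[
\Lock(\cF,\cP):=\{(f,\phi)\in\cF\times\cP:\phi\in\Lock(f,\cP)\}.
\]
The product $\cF\times\cP$ has the \emph{joint typical periodic optimization (Joint TPO) property} if the PO property holds on an open dense subset of it.

For a single uniformly hyperbolic map, Yuan \& Hunt \cite{YH99} conjectured that periodic optimization is typical. This was proved by Contreras \cite{Co16} for expanding maps, and by Huang, Lian, Ma, Xu \& Zhang \cite{HLMXZ25} in the Axiom~A setting; see \cite{Je19} for a survey of the field. Hao, Huang, Jenkinson \& Li, following a suggestion of Yang, Hunt \& Ott \cite{YHO00}, let the map vary as well. They proved Joint TPO for expanding maps, Anosov diffeomorphisms and beta-transformations in \cite{HHJL25}, and for five further families in \cite{HHJL26}. The purpose of this article is to give a simpler proof of the theorems of \cite{HHJL26}.

\subsection{Main results}

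The following are Theorems~A--E of \cite{HHJL26}. In each of them $\cP$ is either the space $C^{0,\alpha}$ of $\alpha$-H\"older functions, for any $\alpha\in(0,1]$, or the space of $C^1$ functions, on the whole phase space.

\begin{thmx}[Axiom A diffeomorphisms with no cycles]\label{tA}
Let $M$ be a compact Riemannian manifold without boundary, and $r\in\N$. Give the set $\cA^r(M)$ of $C^r$ Axiom~A diffeomorphisms of $M$ with no cycles the $C^r$ topology. Then $\Lock(\cA^r(M),\cP)$ is open and dense in $\cA^r(M)\times\cP$. In particular, this product has the Joint TPO property.
\end{thmx}

A rational map of $\widehat\C$ of degree at least $2$ is \emph{hyperbolic} if it is uniformly expanding on its Julia set in some conformal metric. Families of rational maps carry the topology of their parameters.

\begin{thmx}[Hyperbolic rational maps]\label{tB}
Let $\HR^m$ be the space of hyperbolic rational maps of degree $m\ge2$. Then $\Lock(\HR^m,\cP)$ is open and dense in $\HR^m\times\cP$. In particular, this product has the Joint TPO property.
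\end{thmx}

\begin{thmx}[Real quadratic polynomials]\label{tC}
For the family $\cQ$ of maps $z\mapsto z^2+c$ of $\widehat\C$, with $c\in[-2,1/4]$, the product $\cQ\times\cP$ has the Joint TPO property.
\end{thmx}

\begin{thmx}[$C^r$ one-dimensional maps]\label{tD}
For $M$ the circle or a compact interval, and every $r\in\N$, the product $C^r(M,M)\times\cP$ has the Joint TPO property.
\end{thmx}

\begin{thmx}[The logistic family]\label{tE}
For the family $\mathcal L$ of maps $g_a(x):=ax(1-x)$ of $[0,1]$, with $a\in[0,4]$, the product $\mathcal L\times\cP$ has the Joint TPO property.
\end{thmx}

\subsection{Overview of the proof strategy}

Suppose that $\mu_\cO$ is maximizing for $f$. After adding a coboundary and a constant, the potential is nonpositive on the support of every invariant measure, and zero on $\cO$. For a nearby map $g$, with continued orbit $\cO_g$, both properties hold up to a small error. The difficulty is that an error of fixed size, however small, could favour a measure $\nu$ that is very close to $\mu_{\cO_g}$.

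Lemma~\ref{key} shows that the effect of the error is at most a small multiple of \emph{the mass that $\nu$ places outside a fixed neighbourhood of $\cO_g$}. A small smooth bump function therefore absorbs it, and this gives openness. The lemma is scale invariant, so it can also be applied to the unperturbed map and a suitable orbit that is only nearly maximizing. This gives density. It then remains to check three qualitative conditions for each family.

\begin{rem}[Relation to earlier work]
The joint perturbation theorem of \cite{HHJL26}, which generalises that of \cite{HHJL25}, is proved by cutting each orbit recursively into segments of three kinds and estimating their Birkhoff sums. Lemma~\ref{key} replaces this argument. Four other parts of \cite{HHJL26} are not needed here: the separate perturbation theorem for $C^1$ potentials; the conjugacies supplied by structural stability and holomorphic motions; the uniform control of the hyperbolic splittings of nearby maps; and the extension of interval maps to a larger interval.

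In \cite{HHJL26}, density is deduced from the main theorems of \cite{HLMXZ25}. We need only two known ingredients of those theorems, Lemmas~\ref{mane} and~\ref{good}, and we include their proofs. The first is the Ma\~n\'e lemma \cite{Bou11,STY24}, proved by penalising the jumps of pseudo-orbits as in \cite{STY24}. The second is due to \cite{HLMXZ25}, and we follow their proof, which combines period halving with a counting argument of Bressaud \& Quas \cite{BQ07}; see also Bochi's exposition \cite{Boc19}.

The idea of proving locking by an inequality between $\nu$ and $\mu_\cO$ appears in a note of Bochi \& Zhang \cite{BZ}, where $\int F\dd\nu-\int F\dd\mu_\cO$ is bounded using the Lipschitz constant of $F$ and the mean distance to $\cO$. Lemma~\ref{key} uses hyperbolicity to get a small bound when that constant is not small. Expressing hyperbolicity by comparing three iterates is a classical device (cf.~\cite{Ma77,Le80}).

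The results we quote are textbook facts about hyperbolic maps and, for Theorems~\ref{tC}--\ref{tE}, the same density of hyperbolicity theorems as in \cite{HHJL26}. Each is stated where it is used.
\end{rem}

\subsection{Organisation of the article}

Section~\ref{s2} contains the integral estimate and a general criterion for Joint TPO. The criterion is applied to diffeomorphisms in Section~\ref{s3}, to rational maps in Section~\ref{s4}, and to one-dimensional maps in Section~\ref{s5}. The two known lemmas are proved in Appendix~\ref{app}.

\subsection{Notation}

Throughout, $M$ is a compact Riemannian manifold without boundary or a compact interval, with distance $d$. The space $\cF$ consists of $C^1$ self-maps of $M$, and its topology is at least as fine as the $C^1$ topology. We write $|\phi|_\alpha$ for the $\alpha$-H\"older seminorm. The norm of $\cP$ is $\|\phi\|_\infty+|\phi|_\alpha$ or $\|\phi\|_\infty+\|\D\phi\|_\infty$. When $\cP=C^1(M,\R)$ we set $\alpha:=1$, so that $\cP$ always embeds continuously in $C^{0,\alpha}(M,\R)$.

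The open $r$-neighbourhood of a set $Y$ is $B(Y,r)$. The \emph{gap} $\Delta(\cO)$ of a periodic orbit is the least distance between two of its points, and is $+\infty$ for a fixed point. A \emph{$\sigma$-cycle} for $f$, of length $n$, is a sequence $(x_i)_{i\in\Z/n\Z}$ with $d(fx_i,x_{i+1})\le\sigma$ for all $i$.

\section{An integral estimate and the joint perturbation theorem}\label{s2}

\begin{definition}[Admissible maps]\label{adm}
A map $f\in\cF$ is \emph{$\cF$-admissible} if there is a compact set $\Lambda$ with $f(\Lambda)\subseteq\Lambda$, such that each point of $\Lambda\cap\partial M$ is fixed by all maps in $\cF$, and the following hold.
\begin{itemize}
\item[(H)] (\textbf{Hyperbolicity.}) For every $\theta>0$ there is $N\in\N$ such that
\[
|\D f^N v|\le\theta\bigl(|v|+|\D f^{2N}v|\bigr)\quad\text{for all }x\in\Lambda,\ v\in T_xM.
\]
\item[(C)] (\textbf{Closing.}) For every $\ve>0$ there is $\sigma>0$ such that each $\sigma$-cycle $(x_i)_{i\in\Z/n\Z}$ in $\Lambda$ admits a point $y=f^ny\in M$ with $d(x_i,f^iy)\le\ve$ for all $i$.
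\item[(NE)] (\textbf{No explosion.}) For every open $V\supseteq\Lambda$, if $g\in\cF$ is close enough to $f$ then $\nu(V)=1$ for all $\nu\in\cM(M,g)$.
\end{itemize}
\end{definition}

By (NE) with $g=f$, the set $\Lambda$ carries all $f$-invariant measures, so it contains all $f$-periodic orbits.

\begin{lemma}\label{local}
Let $f$ be $\cF$-admissible.

{\rm(i)} There are $N\in\N$, $L\ge1$ and $\delta\in(0,1]$ such that every $g$ near $f$ is $L$-Lipschitz and satisfies
\begin{equation}\label{three}
d(g^Nx,g^Ny)^\beta\le\tfrac14\bigl(d(x,y)^\beta+d(g^{2N}x,g^{2N}y)^\beta\bigr),\qquad\beta\in\{\alpha/2,\alpha\},
\end{equation}
whenever $d(x,y)\le\delta$ and $d(y,\Lambda)\le\delta$.

{\rm(ii)} If $\cO$ is an $f$-periodic orbit, then every $g$ near $f$ has a periodic orbit $\cO_g$ of the same period, whose points tend to those of $\cO$ as $g\to f$.
\end{lemma}

\begin{proof}
(i) The Lipschitz bound is clear. Put $\theta:=4^{-2/\alpha}$, and let $N$ be given by (H) for $\theta/2$. Since $t\mapsto t^\beta$ is subadditive, it suffices to obtain
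\[
d(g^Nx,g^Ny)\le\theta\bigl(d(x,y)+d(g^{2N}x,g^{2N}y)\bigr).
\]
If no $\delta$ and no $C^1$ neighbourhood of $f$ will do, then this fails along a sequence $(g_k,x_k,y_k)$ where $g_k\to f$ in $C^1$ and the points $x_k\ne y_k$ both tend to some $z\in\Lambda$. Passing to a subsequence, in a chart at $z$ the quotients $(x_k-y_k)/d(x_k,y_k)$ tend to a unit vector $v\in T_zM$. Then $d(g_k^jx_k,g_k^jy_k)/d(x_k,y_k)\to|\D f^jv|$ for each $j$. Hence $|\D f^Nv|\ge\theta(1+|\D f^{2N}v|)$, contrary to the choice of $N$.

(ii) If $\cO$ meets $\partial M$, take $\cO_g:=\cO$. Otherwise let $p\in\cO$ have period $n$. If $\D f^n$ fixed a nonzero $v\in T_pM$, the sequence $|\D f^iv|$ would be periodic, and (H) with $\theta=1/4$ would bound its maximum by half of itself. So $1$ is not an eigenvalue of $\D f^n(p)$, and the implicit function theorem applies.
\end{proof}

The next lemma is the core of the proof.

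\begin{lemma}[Integral estimate]\label{key}
Let $g$ be an $L$-Lipschitz self-map of a compact metric space $X$, with $L\ge1$, and let $\cO$ be a $g$-periodic orbit. Let $N\in\N$, let $R>0$ be a real number with $2R\le\Delta(\cO)$, and put $r:=L^{-2N}R$. Assume that \eqref{three} holds whenever $y\in\cO$ and $d(x,y)<r$. For $\nu\in\cM(X,g)$, put
\[
m:=\nu\bigl(X\smallsetminus B(\cO,r)\bigr).
\]
Then $m>0$ unless $\nu=\mu_\cO$. Moreover, if $|F|_\alpha\le H$, $\sum_{p\in\cO}|F(p)|\le\eta$, and $F\le\eta$ holds $\nu$-almost everywhere, then
\begin{equation}\label{est}
\int F\dd\nu-\int F\dd\mu_\cO\le\bigl(4\eta+3\sqrt{\eta HR^\alpha}\bigr)\,m.
\end{equation}
\end{lemma}

\begin{proof}
Write $B:=B(\cO,r)$, and let $\pi\colon X\to\cO$ be a Borel choice of nearest point. If $x\in B$ and $0\le i\le2N$, then $d(g^ix,g^i\pi x)<R\le\Delta(\cO)/2$, and so $\pi g^ix=g^i\pi x$. By \eqref{three} with $y=\pi x$, the function $G:=\min\{d(\cdot,\cO),R\}^{\alpha/2}$ therefore satisfies
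\[
G\circ g^N\le\tfrac14\bigl(G+G\circ g^{2N}\bigr)+R^{\alpha/2}\mathbf 1_{X\smallsetminus B}.
\]
Integrating against the invariant measure $\nu$ gives
\begin{equation}\label{moment}
\int G\dd\nu\le2R^{\alpha/2}m.
\end{equation}
In particular, if $m=0$ then $\nu$ is carried by $\cO$, so $\nu=\mu_\cO$.

Almost everywhere, $F-F\circ\pi$ is at most $2\eta$. On $B$ it is also at most $HG^2$, hence at most the geometric mean $\sqrt{2\eta H}\,G$ of the two bounds. By \eqref{moment},
\begin{equation}\label{part1}
\int(F-F\circ\pi)\dd\nu\le\bigl(2\eta+2\sqrt{2\eta HR^\alpha}\bigr)\,m.
\end{equation}

For $p\in\cO$ put $a_p:=\nu(\pi^{-1}p)$. Then $a_p=\nu\{x:g\pi x=gp\}$ and, by invariance, $a_{gp}=\nu\{x:\pi gx=gp\}$. Since $g\pi=\pi g$ on $B$, we get $\sum_p|a_{gp}-a_p|\le2m$. So any two of the $a_p$ differ by at most $2m$, and each is within $2m$ of their mean $1/\card\cO$. Thus
\[
\int F\circ\pi\dd\nu-\int F\dd\mu_\cO=\sum_{p\in\cO}\Bigl(a_p-\frac1{\card\cO}\Bigr)F(p)\le2\eta m.
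\]
Adding this to \eqref{part1} gives \eqref{est}.
\end{proof}

Now fix an $\cF$-admissible map $f$, and $N,L,\delta$ as in Lemma~\ref{local}. If $\partial M=\emptyset$, we take $\delta$ smaller than the injectivity radius. The next two lemmas concern the single map $f$. They are known, and are proved in Appendix~\ref{app}.

\begin{lemma}[Ma\~n\'e lemma]\label{mane}
For every $\phi\in C^{0,\alpha}(M,\R)$ there is $u\in C^{0,\alpha}(M,\R)$ such that $\phi-Q(f,\phi)+u-u\circ f\le0$ on $\Lambda$.
\end{lemma}

\begin{lemma}[Nearly maximizing orbits]\label{good}
Suppose $F\in C^{0,\alpha}(M,\R)$ satisfies $F\le0$ on $\Lambda$ and $Q(f,F)=0$. For every $t>0$ there is an $f$-periodic orbit $\cO$ with $\sum_{p\in\cO}|F(p)|\le t\min\{\Delta(\cO),\delta\}^\alpha$.
\end{lemma}

Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1/4]$, $\chi=1$ on $[1/2,+\infty)$, and $|\chi'|\le5$. To each $f$-periodic orbit $\cO$ we attach two radii and a bump function:
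\begin{equation}\label{bump}
R:=\tfrac13\min\{\Delta(\cO),\delta\},\qquad r:=L^{-2N}R,\qquad w:=\chi\bigl(d(\cdot,\cO)/r\bigr).
\end{equation}
The function $w$ is smooth, and $|w(x)-w(y)|\le\min\{1,5d(x,y)/r\}$. Hence $\|r^\alpha w\|_\cP\le6$ for either choice of $\cP$.

\begin{theorem}[Joint perturbation]\label{joint}
Let $\cO$ be an $f$-periodic orbit, with $R,r,w$ as in \eqref{bump}, and let $\phi\in\cP$. If $\mu_\cO\in\Mmax(f,\phi+cw)$ for some $c>0$, then $\Mmax(g,\psi)=\{\mu_{\cO_g}\}$ for all $(g,\psi)\in\cF\times\cP$ near $(f,\phi)$. In particular, $(f,\phi)$ is an interior point of $\Lock(\cF,\cP)$.
\end{theorem}

\begin{proof}
Let $u$ be given by Lemma~\ref{mane} for $\phi+cw$, and put
\[
F_{g,\psi}:=\psi+cw-Q(f,\phi+cw)+u-u\circ g.
\]
The function $F_{f,\phi}$ is nonpositive on $\Lambda$ and has zero $\mu_\cO$-integral, so it vanishes on $\cO$. As $(g,\psi)\to(f,\phi)$, the functions $F_{g,\psi}$ converge uniformly to $F_{f,\phi}$. Since $g$ is $L$-Lipschitz, their seminorms $|F_{g,\psi}|_\alpha$ stay below some constant $H$. Choose $\eta>0$ with $4\eta+3\sqrt{\eta HR^\alpha}\le c/2$.

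Apply Lemma~\ref{local}~(ii), and (NE) with $V:=\{F_{f,\phi}<\eta/2\}$. For $(g,\psi)$ near $(f,\phi)$, we find that the points of $\cO_g$ are within $r/4$ of the corresponding points of $\cO$, and that
\[
\sum_{p\in\cO_g}|F_{g,\psi}(p)|\le\eta,\qquad F_{g,\psi}\le\eta\quad\nu\text{-a.e., for every }\nu\in\cM(M,g).
\]
In particular $\Delta(\cO_g)\ge2R$ and $\cO_g\subseteq B(\Lambda,\delta)$, so Lemma~\ref{key} applies to $g$, $\cO_g$ and $F_{g,\psi}$. Also, $w=0$ on $\cO_g$ and $w=1$ outside $B(\cO_g,r)$. With $m:=\nu(M\smallsetminus B(\cO_g,r))$, we obtain
\[
\int\psi\dd\nu-\int\psi\dd\mu_{\cO_g}
=\int F_{g,\psi}\dd\nu-\int F_{g,\psi}\dd\mu_{\cO_g}-c\int w\dd\nu
\le\frac{cm}2-cm.
\]
The right side is negative unless $\nu=\mu_{\cO_g}$.
\end{proof}

\begin{theorem}[Criterion for Joint TPO]\label{crit}
If $f$ is $\cF$-admissible, then $\{f\}\times\Lock(f,\cP)$ lies in the interior of $\Lock(\cF,\cP)$, and $\Lock(f,\cP)$ is dense in $\cP$. Consequently:
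\begin{itemize}
\item[\rm(i)] if all maps in $\cF$ are $\cF$-admissible, then $\Lock(\cF,\cP)$ is open and dense in $\cF\times\cP$;
\item[\rm(ii)] if the $\cF$-admissible maps are dense in $\cF$, then $\cF\times\cP$ has the Joint TPO property.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Openness.} If $\phi\in\Lock(f,\cP)$ has maximizing measure $\mu_\cO$, then $\mu_\cO\in\Mmax(f,\phi+cw)$ for small $c>0$, and Theorem~\ref{joint} applies.

\emph{Density.} Let $\phi\in\cP$ and $\ve>0$. Put $F:=\phi-Q(f,\phi)+u-u\circ f$, with $u$ from Lemma~\ref{mane}, and $H:=|F|_\alpha$. Choose $t>0$ with $(4t+3\sqrt{tH})L^{2N}\le\ve$. By Lemma~\ref{good} there is an orbit $\cO$ with $\sum_{p\in\cO}|F(p)|\le tR^\alpha$, in the notation \eqref{bump}. Lemma~\ref{key}, with $g=f$ and $\eta=tR^\alpha$, shows that every $\nu\in\cM(M,f)$ satisfies
\[
\int\phi\dd\nu-\int\phi\dd\mu_\cO\le\bigl(4t+3\sqrt{tH}\bigr)R^\alpha m\le\ve r^\alpha\int w\dd\nu.
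\]
As $w=0$ on $\cO$, this says that $\mu_\cO\in\Mmax(f,\phi-\ve r^\alpha w)$. By Theorem~\ref{joint}, the potential $\phi-2\ve r^\alpha w$ lies in $\Lock(f,\cP)$. Its distance from $\phi$ is at most $12\ve$.

Statement (i) follows at once. In case (ii), the interior of $\Lock(\cF,\cP)$ is dense, and it is the required open set.
\end{proof}

\begin{rem}
Although we do not need it, Lemma~\ref{key} also gives the quantitative theorem for metric spaces \cite[Theorem~2.3]{HHJL26}. In the notation of that theorem, take $u$ from its hypothesis (ML), extended to $X$ with the same seminorm. Put $F:=\phi-Q(f,\phi)+u-u\circ g+\xi$, where $|\xi|_\alpha\le|\phi|_\alpha$ and $\|\xi\|_\infty\le|\phi|_\alpha d_g^\alpha$. Hypothesis (RHE) gives \eqref{three} for nearby points of $\Omega(g)$ once $N$ is large. Comparing $x\in\Omega(g)$ with $i_g(x)$, and $p\in\cO$ with $h_g(p)$, shows that Lemma~\ref{key} applies on $\Omega(g)$ with $\eta=C_1|\phi|_\alpha d_g^\alpha$ and $H=C_1|\phi|_\alpha$. Since $r^\alpha m\le\int d(\cdot,\cO_g)^\alpha\dd\nu$, for $g$ near $f$ we get
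\[
\int(\phi+\xi)\dd\nu-\int(\phi+\xi)\dd\mu_{\cO_g}\le C|\phi|_\alpha d_g^{\alpha/2}\int d(\cdot,\cO_g)^\alpha\dd\nu,
\]
with $C_1,C$ independent of $g,\phi,\xi,\nu$. The theorem follows on a neighbourhood where $5Cd_g^{\alpha/2}\le1$, the case $d_g=0$ being trivial.
\end{rem}

\section{Axiom A diffeomorphisms: proof of Theorem~\ref{tA}}\label{s3}

Let $f\in\cA^r(M)$. Its nonwandering set $\Omega(f)$ is hyperbolic: there are a $\D f$-invariant splitting $E^s\oplus E^u$ over $\Omega(f)$ and constants $C\ge1$, $\xi\in(0,1)$, such that $\D f^n|_{E^s}$ and $\D f^{-n}|_{E^u}$ have norm at most $C\xi^n$ for all $n\in\N$. We use three classical facts.
\begin{itemize}
\item[(a)] The splitting is continuous \cite[Section~6.4]{KH95}, so its two projections have norm at most some constant $P$.
\item[(b)] (Anosov closing lemma \cite[Theorem~6.4.15]{KH95}.) There is $C'>0$ such that, for all small $\sigma$, each $\sigma$-cycle $(x_i)_{i\in\Z/n\Z}$ in $\Omega(f)$ admits $y=f^ny$ with $d(x_i,f^iy)\le C'\sigma$ for all $i$.
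\item[(c)] (Absence of $\Omega$-explosions \cite{Sm70}.) Since $f$ is Axiom~A with no cycles, each neighbourhood of $\Omega(f)$ contains $\Omega(g)$ for all diffeomorphisms $g$ close enough to $f$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{tA}]
Take $\Lambda:=\Omega(f)$. For $v=v_s+v_u\in E^s\oplus E^u$, fact (a) gives
\[
|\D f^Nv|\le C\xi^N\bigl(|v_s|+|\D f^{2N}v_u|\bigr)\le CP\xi^N\bigl(|v|+|\D f^{2N}v|\bigr),
\]
which proves (H). Fact (b) gives (C). Fact (c) gives (NE), because $\Omega(g)$ carries all $g$-invariant measures. So every $f\in\cA^r(M)$ is $\cA^r(M)$-admissible, and Theorem~\ref{crit}~(i) applies.
\end{proof}

\section{Rational maps on the Riemann sphere: proof of Theorems~\ref{tB} and~\ref{tC}}\label{s4}

One lemma covers all the remaining families. Say that $f\in\cF$ is \emph{expanding off its basins} if there are two sets $K$ and $A$, either of which may be empty, such that:
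\begin{itemize}
\item $K$ is compact, $f(K)\subseteq K$, and there are $c>0$ and $\lambda>1$ with $|\D f^nv|\ge c\lambda^n|v|$ for all $n\in\N$ and all tangent vectors $v$ over $K$;
\item $A$ is a finite union of hyperbolic attracting periodic orbits;
\item every orbit starting outside $K$ converges to $A$.
\end{itemize}

\begin{lemma}\label{sinks}
Suppose $f\in\cF$ is expanding off its basins, and each point of $f(M)\cap\partial M$ is fixed by all maps in $\cF$. Then $f$ is $\cF$-admissible, with $\Lambda:=f(K)\cup A$.
\end{lemma}

\begin{proof}
The set $\Lambda$ is compact and forward invariant. It lies in $f(M)$, so the boundary condition holds.

(H) Over $K$ we have $|\D f^Nv|\le c^{-1}\lambda^{-N}|\D f^{2N}v|$, and over $A$ we have $\|\D f^N\|\to0$ as $N\to+\infty$.

(C) The sets $K$ and $A$ are disjoint, so the points of $A$ are isolated in $\Lambda$. For small $\sigma$, a $\sigma$-cycle in $\Lambda$ that meets $A$ is therefore a true orbit, and we need only consider cycles in $f(K)$.

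Condition (C) is unaffected by passing to the equivalent continuous Riemannian metric $\sum_{i=0}^{k-1}|\D f^iv|^2$, where $c\lambda^k>1$. In this metric $\D f$ expands all vectors over a neighbourhood of $K$ by at least a factor $\gamma^{-1}>1$. Moreover, $f$ maps a neighbourhood of each $x\in f(K)$ diffeomorphically onto a neighbourhood of $fx$ in $M$; for $x\in\partial M$ this holds because $fx=x$. By compactness there is $\rho>0$ such that each $x\in f(K)$ has a $\gamma$-Lipschitz inverse branch $\tau_x\colon B(fx,\rho)\to M$ with $\tau_x(fx)=x$. Let $\ve<\rho/2$ and $\sigma\le(1-\gamma)\ve$. For a $\sigma$-cycle $(x_i)_{i\in\Z/n\Z}$ in $f(K)$, the branch $\tau_{x_i}$ maps the closed $\ve$-ball about $x_{i+1}$ into that about $x_i$. The fixed point of the contraction $\tau_{x_0}\circ\dots\circ\tau_{x_{n-1}}$ is the required $y$.

(NE) Let $V\supseteq\Lambda$ be open. Choose an open $T$ with $A\subseteq T\subseteq V$ and $f(\overline T)\subseteq T$, and then an open $W\supseteq K\cup\overline T$ with $f(\overline W)\subseteq V$. The increasing open sets $f^{-n}(T)$ cover the compact set $M\smallsetminus W$, so $f^n(M\smallsetminus W)\subseteq T$ for some $n$. For $g$ near $f$ we still have
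\[
g(\overline T)\subseteq T,\qquad g^n(M\smallsetminus W)\subseteq T,\qquad g(\overline W)\subseteq V.
\]
If $\nu\in\cM(M,g)$, then $\nu(T)=\nu(g^{-n}T)\ge\nu(T)+\nu(M\smallsetminus W)$. Hence $\nu(W)=1$, and so $\nu(V)=\nu(g^{-1}V)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}]
A hyperbolic rational map has finitely many attracting periodic orbits, and every orbit in its Fatou set converges to one of them \cite[Theorems~8.6 and~19.1]{Mi06}. So it is expanding off its basins, with $K$ the Julia set. Apply Lemma~\ref{sinks} and Theorem~\ref{crit}~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tC}]
By the theorem of Graczyk \& \'Swi\k{a}tek \cite{GS97} and Lyubich \cite{Ly97}, the map $z^2+c$ is hyperbolic for a dense set of $c\in[-2,1/4]$. As above, these maps are $\cQ$-admissible. Apply Theorem~\ref{crit}~(ii).
\end{proof}

\section{One-dimensional maps: proof of Theorems~\ref{tD} and~\ref{tE}}\label{s5}

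\begin{proof}[Proof of Theorem~\ref{tD}]
Kozlovski, Shen \& van Strien \cite[Theorem~2]{KSS07} proved that hyperbolic maps are dense in $C^r(M,M)$. Here \emph{hyperbolic} means that there are finitely many hyperbolic attracting periodic orbits, and that the map is uniformly expanding on the complement of their basins. Such maps are expanding off their basins in our sense. The condition $f(M)\cap\partial M=\emptyset$ is open. It is also dense, since an interval map can be followed by a slight affine contraction towards the midpoint. Hence the maps satisfying the hypotheses of Lemma~\ref{sinks} are dense, and Theorem~\ref{crit}~(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tE}]
For $a\in(0,4)$, the substitution $z=a(1/2-x)$ conjugates $g_a$ to $z^2+c(a)$, where $c(a):=a/2-a^2/4\in[-2,1/4]$. The function $c$ is continuous and piecewise strictly monotone. So by \cite{GS97,Ly97}, the polynomial $g_a$ is a hyperbolic rational map for a dense set of $a\in(0,4)$. For these $a$, its restriction to $[0,1]$ is expanding off its basins: take for $K$ and $A$ the parts of the Julia set and of the attracting orbits that lie in $[0,1]$. The image $[0,a/4]$ meets the boundary only at $0$, which every logistic map fixes. Apply Lemma~\ref{sinks} and Theorem~\ref{crit}~(ii).
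\end{proof}

\appendix

\section{Proof of the two single-map lemmas}\label{app}

Let $f$ be $\cF$-admissible, with $N,L,\delta$ as in Section~\ref{s2}. Write $\varrho:=d^\alpha$, which is again a metric. Both proofs use the following form of (C), cf.~\cite{STY24}.

\begin{lemma}\label{close}
There are $\sigma\in(0,\delta]$ and $C>0$ such that each $\sigma$-cycle $(x_i)_{i\in\Z/n\Z}$ in $\Lambda$ admits $y=f^ny$ with
\[
\sum_i\varrho(x_i,f^iy)\le CJ,\qquad\text{where }J:=\sum_i\varrho(fx_i,x_{i+1}).
\]
\end{lemma}

\begin{proof}
Take $\sigma\le\delta$ and $y$ from (C) with $\ve=\delta$, and put $E_k:=\sum_i\varrho(f^kx_i,f^{k+i}y)$. For $0\le k\le2N$, the triangle inequality and the Lipschitz bound give
\[
|E_k-E_0|\le\sum_i\varrho(f^kx_i,x_{i+k})\le C'J,\qquad C':=2NL^{2N}.
\]
Summing \eqref{three} over the cycle gives $E_N\le\frac14(E_0+E_{2N})$. So $E_0-C'J\le\frac12E_0+\frac14C'J$, and $C:=3C'$ will do.
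\end{proof}

\begin{proof}[Proof of Lemma~\ref{mane}]
We may assume $Q(f,\phi)=0$. Let $t\ge b:=C|\phi|_\alpha$. For a finite sequence $\mathbf x=(x_0,\dots,x_n)$ in $\Lambda$, with $n\ge0$, call the numbers $d(fx_i,x_{i+1})$ its \emph{jumps}, and put
\[
S(\mathbf x):=\sum_{i=0}^{n-1}\bigl(\phi(x_i)-t\varrho(fx_i,x_{i+1})\bigr).
\]
We claim that $S$ is bounded above if $t$ is large. Partition $\Lambda$ into $k$ cells of diameter at most $\sigma/2$.

First suppose that all jumps are at most $\sigma/2$. If $n\ge1$ and $x_0,x_n$ lie in the same cell, then $x_0,\dots,x_{n-1}$ is a $\sigma$-cycle with $J\le1+\sum_{i<n}\varrho(fx_i,x_{i+1})$. Sums of $\phi$ over periodic orbits are nonpositive, so Lemma~\ref{close} gives $S(\mathbf x)\le b$. If the endpoints are unrestricted, follow $\mathbf x$ to its last visit to the cell of $x_0$, take one more step, and repeat. This splits $\mathbf x$ into at most $k$ sequences with both ends in one cell, joined by single steps. Thus $S(\mathbf x)\le b':=k(b+\|\phi\|_\infty)$.

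Now suppose that exactly $q$ jumps exceed $\sigma/2$. Cutting at those steps gives
\[
S(\mathbf x)\le(q+1)b'+q\bigl(\|\phi\|_\infty-t(\sigma/2)^\alpha\bigr).
\]
This is at most $b'$ once $t(\sigma/2)^\alpha\ge b'+\|\phi\|_\infty$, which proves the claim.

For $x\in M$ define $u(x):=\sup_{\mathbf x}\bigl(S(\mathbf x)-t\varrho(x_n,x)\bigr)$. This is finite, and $|u|_\alpha\le t$. If $x\in\Lambda$, then for every $\mathbf x$ the triangle inequality gives
\[
u(fx)\ge S(x_0,\dots,x_{n-1},x,fx)\ge S(\mathbf x)-t\varrho(x_n,x)+\phi(x).
\]
Taking the supremum, $u(fx)\ge u(x)+\phi(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{good}]
Write $I(\cO):=\sum_{p\in\cO}|F(p)|$ and $b:=C|F|_\alpha$. By Lemma~\ref{close}, each $\sigma$-cycle of length $n$ in $\Lambda$ yields a periodic orbit $\cO'$ with
\begin{equation}\label{action}
\card\cO'\le n,\qquad I(\cO')\le\sum_i|F(x_i)|+bJ.
\end{equation}
Suppose for a contradiction that $I(\cO)>t\min\{\Delta(\cO),\delta\}^\alpha$ for every periodic orbit $\cO$.

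\smallskip
\emph{Step 1: halving the period} \cite{HLMXZ25}. Define $\kappa\ge0$ by $2^\kappa=1+b/t$. We show by induction on the period that
\begin{equation}\label{poly}
(\card\cO)^\kappa I(\cO)\ge t\sigma^\alpha.
\end{equation}
This is clear if $\Delta(\cO)\ge\sigma$, and in particular for fixed points. Otherwise $\Delta(\cO)=d(x,f^nx)<\sigma$ for some $x\in\cO$ and $1\le n\le\frac12\card\cO$. Apply \eqref{action} to the $\sigma$-cycle $x,\dots,f^{n-1}x$. We get an orbit $\cO'$ of at most half the period, with $I(\cO')\le I(\cO)+b\Delta(\cO)^\alpha\le2^\kappa I(\cO)$. So \eqref{poly} for $\cO'$ implies \eqref{poly} for $\cO$.

\smallskip
\emph{Step 2: counting itineraries} \cite{BQ07}. Let $Z$ be the support of a measure in $\Mmax(f,F)$. Then $f(Z)\subseteq Z\subseteq\Lambda$, and $F=0$ on $Z$. Partition $Z$ into finitely many cells of diameter at most $\delta$, and let $W_n$ be the set of itineraries of length $n$ of points of $Z$. By submultiplicativity there is $h\ge0$ with $e^{nh}\le\card W_n=e^{nh+o(n)}$.

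Form a directed graph on $W_n$, with an edge $v\to v'$ when $vv'\in W_{2n}$. Every vertex has an outgoing edge, so the graph has a shortest directed cycle, of length $\ell$ say. Suppose $s:=\ell-1\ge1$. A word in $W_{ns}$ is a walk through $s$ vertices. No edge leads from one of these vertices to itself or to an earlier one, since that would close a cycle of length at most $s$. So the vertices are distinct, and the walk is determined by its set of vertices. Therefore
\[
e^{nsh}\le\card W_{ns}\le\binom{\card W_n}{s}\le\Bigl(\frac{e\card W_n}{s}\Bigr)^s.
\]
In all cases, $\ell\le1+e^{1-nh}\card W_n=e^{o(n)}$.

\smallskip
\emph{Step 3: closing.} Take $n:=2kN+1$, with $k$ large. Let $(v_i)_{i\in\Z/\ell\Z}$ be a shortest cycle of the graph, and let $z_i\in Z$ have itinerary $v_iv_{i+1}$. The points $f^nz_i$ and $z_{i+1}$ share an itinerary of length $n$. So the numbers $a_j:=\varrho(f^{jN+n}z_i,f^{jN}z_{i+1})$, $0\le j\le2k$, are at most $\delta^\alpha\le1$. By \eqref{three}, $a_j\le\frac12\max\{a_{j-1},a_{j+1}\}$ for $0<j<2k$, whence $a_k\le2^{-k}$.

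Concatenate the $\ell$ orbit segments $f^{kN}z_i,\dots,f^{kN+n-1}z_i$. For large $k$ this is a $\sigma$-cycle in $Z$, of length $n\ell$, with $J\le\ell2^{-k}$. The orbit $\cO'$ given by \eqref{action} satisfies
\[
(\card\cO')^\kappa I(\cO')\le(n\ell)^\kappa\,b\ell\,2^{-k}.
\]
Since $n\ell=e^{o(k)}$, the right side tends to $0$ as $k\to+\infty$. This contradicts \eqref{poly}.
\end{proof}

\end{document}
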